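# On the cost and accuracy of computing covariant Lyapunov vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm of Ginelli et al. for covariant Lyapunov vectors (CLVs) discards two transient phases, and recent work has sought to save CPU time by ending them as early as possible. We show that, for an integrator of order $p$ with constant step $\tau$, every stopping rule needs at least of order $\tau^{-1}\ln(1/\tau)$ steps to reach accuracy $O(\tau^p)$. We remove the logarithm by letting the step grow with the distance from the interval of interest. The transients then cost only as much as a bounded number of time units of ordinary integration. For Hamiltonian flows we prove that, with high probability over the initial condition, all computed subspaces lie within $O(\tau^p)$ of the Oseledets subspaces of a typical exact orbit that shadows the numerical one. The proof includes the discretization errors of both the orbit and the tangent dynamics. It needs neither ergodicity nor uniform hyperbolicity, and it allows center subspaces of any dimension. A restarted version has error bounds independent of the length of the run, with asymptotically negligible transient cost.

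## I. Introduction

Covariant Lyapunov vectors (CLVs) span the subspaces of the Oseledets splitting [1], on each of which perturbations of an orbit grow at a rate set by one Lyapunov exponent (LE). They are commonly computed with the algorithm of Ginelli and collaborators (the GC algorithm) [2,3], which evolves deviation vectors forward and then backward in time and discards a transient in each direction. Noethen [4] proved that it converges exponentially when the orbit and its tangent dynamics are known exactly.

Du Plessis, Hillebrand and Skokos [5] asked how long the transients should last in practice. From experiments on two Hamiltonian systems, they recommended an *indirect method*, in which two independent sets of vectors are evolved until their subspaces agree. They also introduced a *center correction*, which keeps the basis of the two-dimensional center subspace orthonormal. The indirect method doubles the work of the transients. Moreover, the tests in [5] compare one numerical run with another, so they do not measure the distance to the CLVs of the exact flow. Discretization errors have been analyzed for LEs under additional stability or shadowing hypotheses [6,7], but we know of no corresponding estimate for the CLVs of a nonuniformly hyperbolic flow.

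In this paper we change how the transients are integrated. Let the integrator have order $p$ and use $\nu=1/\tau$ steps per unit time on the interval of interest. We obtain three results.

1. Transients with graded steps cost $O(\nu)$ steps and give all Oseledets subspaces of a shadowing orbit to accuracy $O(\nu^{-p})$ (Theorem 1). No second set of vectors is needed, and the spectral gaps need not be known in advance (Corollary 1).
2. At constant step, the same accuracy costs at least a multiple of $\nu\ln\nu$ (Proposition 1). This applies to both methods of [5], and even to a stopping rule that knows the exact answer.
3. Cheap transients make frequent restarts affordable, which gives error bounds for runs of any length (Theorem 2).

Using loose tolerances in early iterations is a familiar idea in inexact eigenvalue solvers [8,9], and decreasing steps were used in [7] to obtain convergence of LEs. Our treatment of the orbit combines the standard fixed-point approach to shadowing [10], in its inverse form (see [11]), with a volume count.

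Section II describes the setting and the method. Section III states and proves the results, with one linear estimate deferred to Appendix A. Section IV gives our recommendations. All results are analytical, and no simulations are reported.

## II. Theoretical aspects and numerical methods

### A. Covariant Lyapunov vectors

Let $f$ be the time-one map of a smooth autonomous Hamiltonian flow on $\mathbb R^N$. The unit of time is the interval between orthonormalizations. Let $X$ be a bounded, flow-invariant Borel set of positive volume, and let $\mu$ be normalized volume on $X$. We fix a neighborhood $U$ of $\overline X$ on which $Df$, $(Df)^{-1}$ and $D^2f$ are bounded.

By the multiplicative ergodic theorem [1,12], $\mu$-almost every $y$ has LEs $\lambda_1(y)>\dots>\lambda_m(y)$ and a covariant splitting
$$\mathbb R^N=\Omega_1(y)\oplus\dots\oplus\Omega_m(y).$$
As $n\to\pm\infty$, we have $n^{-1}\ln|Df^n(y)v|\to\lambda_i(y)$ uniformly over unit vectors $v\in\Omega_i(y)$. The angle between $\Omega_i(f^ny)$ and the sum of the other subspaces decays at most subexponentially. We write $\Gamma_i^-=\Omega_1\oplus\dots\oplus\Omega_i$.

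We assume that $m\ge2$ and the multiplicities $d_i=\dim\Omega_i$ are constant on $X$, and that
$$\lambda_i(y)-\lambda_{i+1}(y)\ge g>0\qquad(i<m).\tag{1}$$
Up to a null set, the bounded chaotic orbits form a countable union of such sets $X$. The LEs may vary with $y$. Since the flow is autonomous and Hamiltonian, the middle exponent $\lambda_c$ is zero [13], and $\Omega_c$ is the center subspace. As in [5], the multiplicities are taken to be known.

For subspaces of equal dimension, $\Delta[V,W]$ is the sine of the largest principal angle. It equals the largest distance from a unit vector of $V$ to $W$, and also the norm of the difference of the two orthogonal projections. With $\operatorname{cond}S=\|S\|\|S^{-1}\|$, it satisfies [4]
$$\Delta[SV,SW]\le\operatorname{cond}(S)\,\Delta[V,W].\tag{2}$$

We split $\mathbb R^N=E_1\oplus\dots\oplus E_m$ into consecutive coordinate blocks of dimensions $d_i$, and write $E_{\le i}$, $E_{>i}$, etc. for their sums.

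### B. The graded GC algorithm

Suppose that the CLVs are wanted at times $0,\dots,L$ and that each transient lasts $T$ time units. Let $x_n$, $-T\le n\le L+T$, be the numerical orbit, and let $\hat M_n$ be the numerical tangent map over $[n,n+1]$.

1. **Forward phases.** Draw a uniformly distributed orthogonal matrix $Q_{-T}$, independently of $x_{-T}$. Compute the QR factorizations $\hat M_nQ_n=Q_{n+1}R_n$. The estimate of $\Gamma_i^-$ is $G_i(n)=Q_nE_{\le i}$.
2. **Backward phases.** Draw an invertible upper triangular matrix $Y$ from a fixed distribution ($Y=I$ is allowed), and set $C_i(L+T)=Q_{L+T}YE_i$. Evolve the coefficients of each $C_i$ backward with $R_n^{-1}$, orthonormalizing within each block after every step. The estimate of $\Omega_i$ is $C_i(n)$.

The blockwise orthonormalization is the center correction of [5], applied to every degenerate subspace.

Let $F_k$ denote $k$ integrator steps of size $1/k$. Order $p$ means here that
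$$\|F_k-f\|_{C^1(U)}=O(k^{-p}).\tag{3}$$
Runge–Kutta and splitting schemes of order $p$ have this property, since differentiating such a scheme gives the same scheme for the variational equations. Put
$$\varepsilon=\nu^{-p},\qquad \ell=\ln(1/\varepsilon).$$

A *profile* is a sequence $a_0,a_1,\ldots\in(0,1]$ such that
$$A:=\sum_{r\ge0}a_r<\infty,\qquad a_r^{-p}=O(e^{\gamma r})\ \text{ for some }\gamma\in(0,g).\tag{4}$$
One example is $a_r=e^{-\gamma r/p}$. Another is $a_r=(1+r)^{-2}$, which has $A=\pi^2/6$ and satisfies (4) for every $g>0$.

On $[n,n+1]$ we take $\nu_n$ steps. For $0\le n<L$ we set $\nu_n=\nu$. In the transients we set
$$\nu_n=\Big\lceil\max\big(a_{r(n)}\nu,\ \nu^{2/3}\big)\Big\rceil,\qquad
r(n)=\begin{cases}-n-1,&n<0,\\ n-L,&n\ge L.\end{cases}\tag{5}$$

We measure cost in integrator steps. The cost of the backward transient is that of generating the matrices $R_n$ on $[L,L+T]$. The transients also require $O(T)$ factorizations and triangular solves, which will be negligible in comparison.

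### C. The numerical errors considered

Let $\delta_n=c_0\nu_n^{-p}$ with $c_0$ a fixed constant. We use only the following properties of the computation.

- **(E1)** $x_{n+1}=f_n(x_n)$, where the maps $f_n$ are fixed in advance and $\|f_n-f\|_{C^1(U)}\le\delta_n$.
- **(E2)** $\hat M_nQ_n=Q_{n+1}R_n$, where $\|\hat M_n-Df(x_n)\|\le\delta_n$ whenever $x_n\in U$.
- **(E3)** $C_i(n)\subset G_i(n)$, $\dim C_i(n)=d_i$, and $\Delta[C_i(n),\hat M_n^{-1}C_i(n+1)]\le\delta_n$.

By (3), these hold in exact arithmetic with $f_n=F_{\nu_n}$ and $\hat M_n=DF_{\nu_n}(x_n)$.

The errors in (E2) and (E3) are otherwise arbitrary, so they may include rounding errors of the stated size. This is the role of the center correction. Perturbing an orthonormal basis moves its span by a comparable amount, whereas for a general basis the error can be amplified by its condition number.

## III. Analytical results

### A. Accuracy and cost of the graded algorithm

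**Theorem 1.** *Fix a profile, constants $c_2\ge c_1>1/g$, and $q\in(0,1)$. There are $K$ and $\nu_0$ with the following property. Let*
$$\nu\ge\nu_0,\qquad c_1\ell\le T\le c_2\ell,\qquad 0\le n_*\le L\le c_2\ell,$$
*and draw $x_{-T}$ from $\mu$. With probability at least $1-q$, there is a point $y\in X$ with an Oseledets splitting such that*
$$|x_n-f^{n-n_*}(y)|\le\min\big(K\varepsilon e^{g|n-n_*|},\ \varepsilon^{3/5}\big)\qquad(-T\le n\le L+T),\tag{6}$$
*and, for all $i=1,\dots,m$,*
$$\Delta[G_i(n_*),\Gamma_i^-(y)]\le K\varepsilon,\qquad \Delta[C_i(n_*),\Omega_i(y)]\le K\varepsilon.\tag{7}$$
*The point $y$ does not depend on the deviation vectors. For every Borel set $B\subset X$, the probability that this event occurs with $y\in B$ is at most $(1+q)\mu(B)$.*

*The number of steps in each transient is at most*
$$A\nu+T(\nu^{2/3}+1)=(A+o(1))\,\nu.\tag{8}$$

The statement about the distribution of $y$ matters because the splitting is in general only measurable. It excludes the possibility that (7) holds merely at exceptional nearby points.

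Equation (8) follows by summing (5). Its leading term does not depend on $T$, so overestimating the transient length by any fixed factor is asymptotically free. We prove the remaining assertions in Sects. III B–III D.

### B. The reference orbit

Shift time so that $n_*=0$. The computation then occupies $[-T_-,T_+]$, with $c_1\ell\le T_\pm\le2c_2\ell$. Choose $\eta>0$ such that
$$\gamma+8\eta\le g,\qquad (g-3\eta)c_1\ge1,\qquad 2c_2\eta\le1/100.\tag{9}$$
The symbols $\lesssim$ and $O(\cdot)$ hide constants that may depend on the system, the method, $c_1$, $c_2$ and $q$. They do not depend on $\nu$, the window or the orbit. We always take $\nu$ sufficiently large. Throughout the window, (4), (5) and (9) give
$$e^{\eta|n|}\le\varepsilon^{-1/100},\qquad \delta_n\lesssim\min\big(\varepsilon e^{\gamma|n|},\varepsilon^{2/3}\big).\tag{10}$$

For $z\in X$, put $y_n=f^{n+T_-}(z)$ and $M_n=Df(y_n)$. Let $S_0$ map each $E_i$ isometrically onto $\Omega_i(y_0)$, and let $\Lambda$ be multiplication by $e^{\lambda_i(y_0)}$ on $E_i$. The matrices $S_n=Df^n(y_0)S_0\Lambda^{-n}$ satisfy
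$$M_nS_n=S_{n+1}\Lambda,\qquad S_nE_i=\Omega_i(y_n).$$
The norms $\|\Lambda^{\pm1}\|$ are uniformly bounded, and $\|S_n^{\pm1}\|$ grows subexponentially by Sect. II A. Since $\mu$ is invariant, there is a constant $K_0$, independent of the window, such that
$$\|S_n^{\pm1}\|\le K_0e^{\eta|n|}\qquad(n\in\mathbb Z)\tag{11}$$
for a set of $z$ of measure at least $1-q$.

Write $E^u=E_{<c}$, $E^c=E_c$ and $E^s=E_{>c}$. We need boundary conditions that are the same for all orbits. Let $P_u,P_c,P_s$ be matrices with $N$ columns and with $\dim E^u,\dim E^c,\dim E^s$ rows, respectively, each of norm at most $K_0$. Call $z$ *admissible* if (11) holds and the restrictions
$$P_s|_{S_{-T_-}E^s},\qquad P_c|_{S_0E^c},\qquad P_u|_{S_{T_+}E^u}\tag{12}$$
all have smallest singular value at least $1/K_0$.

To choose these matrices, first give them independent standard Gaussian entries. For each $z$, the restrictions (12) are square Gaussian matrices in orthonormal bases. After enlarging $K_0$, the bounds on norms and singular values therefore hold with probability at least $1-q$, whatever $z$ and the window are. By Fubini's theorem, each window has a deterministic choice for which the admissible set has measure at least $1-2q$. We fix such a choice.

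For admissible $z$, define the square linear operator
$$\mathcal Lv=\Big((v_{n+1}-M_nv_n)_{-T_-\le n<T_+},\ P_sv_{-T_-},\ P_cv_0,\ P_uv_{T_+}\Big).$$

**Lemma 1.** *The operator $\mathcal L$ is invertible. Put $\mathcal Gb=\mathcal L^{-1}(b,0,0,0)$. If $\alpha\in\{0,\gamma\}$ and $|b_n|\le\beta e^{\alpha|n|}$ for all $n$, then*
$$|(\mathcal Gb)_n|\lesssim\beta e^{(\alpha+4\eta)|n|}.$$
*In particular, $\|\mathcal G\|\lesssim\varepsilon^{-1/25}$ in the supremum norm.*

The proof is in Appendix A. We now attach a numerical orbit to each admissible exact orbit, and show that most numerical orbits arise in this way. Put $\rho=\varepsilon^{3/5}$.

**Lemma 2.** *For $x_{-T_-}$ in a set of measure at least $1-4q$, one can choose an admissible $z$ such that, throughout the window,*
$$|x_n-y_n|\le\rho,\qquad |x_n-y_n|\lesssim\varepsilon e^{(\gamma+4\eta)|n|}.\tag{13}$$
*The part of this set on which $y_0\in B$ has measure at most $(1+o(1))\mu(B)$, uniformly in $B$.*

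*Proof.* **Construction.** Fix an admissible $z$ and set
$$b_n=f_n(y_n)-f(y_n),\qquad h_n(v)=f_n(y_n+v)-f_n(y_n)-M_nv.$$
The sequence $x_n=y_n+v_n$ is a numerical orbit satisfying
$$P_sv_{-T_-}=0,\qquad P_cv_0=0,\qquad P_uv_{T_+}=0\tag{14}$$
if and only if $v=\mathcal G(b+h(v))$.

We have $h_n(0)=0$, and $\|Dh_n(v)\|\lesssim\delta_n+|v|\lesssim\rho$ for $|v|\le\rho$. By Lemma 1, the map $v\mapsto\mathcal G(b+h(v))$ has Lipschitz constant $O(\varepsilon^{14/25})$ on the ball $\|v\|_\infty\le\rho$. Also,
$$\|\mathcal Gb\|_\infty\lesssim\varepsilon^{2/3-1/25}=o(\rho).$$
The map therefore has a unique fixed point in this ball, and it satisfies $\|v\|_\infty\le\rho/2$.

At the fixed point, $\|\mathcal Gh(v)\|_\infty\lesssim\varepsilon^{29/25}$. Applying Lemma 1 to $b$ with $\alpha=\gamma$ now gives (13). Define $\Phi(z)=z+v_{-T_-}$, the initial point of the resulting numerical orbit.

**Injectivity.** Suppose that $\Phi(z)=\Phi(z')$. The difference $w$ of the two exact orbits satisfies (14) and $\|w\|_\infty\le\rho$. Moreover, $|w_{n+1}-M_nw_n|\lesssim\rho|w_n|$. Hence $\|w\|_\infty\lesssim\varepsilon^{14/25}\|w\|_\infty$, and so $z=z'$.

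**Jacobian.** Define
$$\Theta(z)=\big(P_sz,\ P_cf^{T_-}(z),\ P_uf^{T_-+T_+}(z)\big),$$
and define $\hat\Theta$ in the same way using the numerical maps $f_n$. Condition (14) says that $\hat\Theta(\Phi(z))=\Theta(z)$.

The change of variables from $(v_n)$ to $v_{-T_-}$ and the differences $v_{n+1}-M_nv_n$ has unit determinant. It reduces $\mathcal L$ to block triangular form with diagonal blocks $I$ and $D\Theta(z)$. Thus $|\det\mathcal L|=|\det D\Theta(z)|$. Similarly, $|\det\hat{\mathcal L}|=|\det D\hat\Theta(\Phi(z))|$, where $\hat{\mathcal L}$ has $Df_n(x_n)$ in place of $M_n$.

Since $\|Df_n(x_n)-M_n\|\lesssim\rho$, Lemma 1 gives $\|\mathcal L^{-1}\hat{\mathcal L}-I\|\le\varepsilon^{1/2}$. The matrix $\mathcal L^{-1}\hat{\mathcal L}$ has $O(\ell)$ eigenvalues, all within $\varepsilon^{1/2}$ of $1$. Therefore
$$\frac{|\det D\Theta(z)|}{|\det D\hat\Theta(\Phi(z))|}=1+O(\ell\varepsilon^{1/2}).\tag{15}$$

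The inverse function theorem gives a local $C^1$ diffeomorphism $\Phi_z=\hat\Theta^{-1}\circ\Theta$ taking $z$ to $\Phi(z)$. Let $z'$ be admissible and close enough to $z$. By continuity, the numerical orbit of $\Phi_z(z')$ stays within $\rho$ of the exact orbit of $z'$, and their difference satisfies (14). Uniqueness of the fixed point gives $\Phi(z')=\Phi_z(z')$.

Cover the admissible set by countably many such neighborhoods. Injectivity and (15) yield
$$\operatorname{vol}\Phi(Z)=(1+o(1))\operatorname{vol}Z\tag{16}$$
uniformly over Borel sets $Z$ of admissible points.

**Volume count.** Fix a compact set $X'\subset X$, independent of $\nu$, with $\mu(X')\ge1-q$. Let $Z$ be its admissible part, so that $\mu(Z)\ge1-3q$. The set $\Phi(Z)$ lies in the $\rho$-neighborhood of $X'$, whose volume tends to that of $X'$. Hence $\operatorname{vol}(\Phi(Z)\setminus X)\to0$, and (16) gives
$$\mu(\Phi(Z)\cap X)\ge1-4q.$$
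On this set, choose $z=\Phi^{-1}(x_{-T_-})$. The last assertion follows by applying (16) to $Z\cap f^{-T_-}B$. ∎

Taking $y=y_0$ proves (6) and the assertions about $y$ in Theorem 1.

### C. Forward transient phase

We work on the event of Lemma 2. Put
$$\hat\Lambda_n=S_{n+1}^{-1}\hat M_nS_n,\qquad \omega_n=\min\big(\varepsilon e^{(\gamma+6\eta)|n|},\ \varepsilon^{1/2}\big).$$
By (E2), $\|\hat M_n-M_n\|\lesssim\delta_n+|x_n-y_n|$. Equations (10), (11) and (13) then imply
$$\|\hat\Lambda_n-\Lambda\|+\|\hat\Lambda_n^{-1}-\Lambda^{-1}\|+\operatorname{cond}(S_n)\,\delta_n\lesssim\omega_n.\tag{17}$$

One estimate serves both directions of time. Fix $j<m$, and take either $(V,J)=(E_{\le j},\Lambda)$ or $(V,J)=(E_{>j},\Lambda^{-1})$. Decompose $w=w^V+w^\perp$ along $V\oplus V^\perp$, and define the *tilt* of a subspace $W$ by
$$\zeta(W)=\sup_{w\in W\setminus\{0\}}\frac{|w^\perp|}{|w^V|}.$$

**Lemma 3.** *Suppose that $\zeta(W)\le\varepsilon^{-1/4}$ and $\omega\le\varepsilon^{1/2}$. Suppose also that every vector of a subspace $W'$ has the form $Jw+O(\omega|w|)$ with $w\in W$. Then*
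$$\zeta(W')\le e^{-(g-\eta)}\zeta(W)+O(\omega),\qquad \zeta(W')\le\varepsilon^{-1/4}.$$

*Proof.* Write $\zeta=\zeta(W)$ and normalize $|w^V|=1$, so that $|w|\le1+\zeta$. By (1), there is a number $s$, bounded away from zero, with $|Jw^V|\ge s$ and $|Jw^\perp|\le se^{-g}\zeta$. Hence
$$\zeta(W')\le\frac{e^{-g}\zeta+O(\omega)(1+\zeta)}{1-O(\omega)(1+\zeta)}.$$
Both claims follow because $\omega(1+\zeta)\le2\varepsilon^{1/4}\to0$. ∎

We also need a bound on the initial tilt. If every unit vector of a subspace $C$ is at distance at least $1/K_1$ from $SV^\perp$, then
$$\zeta(S^{-1}C)\le K_1\operatorname{cond}S.\tag{18}$$
Indeed, a unit vector $Sw\in C$ satisfies $1/K_1\le\|S\||w^V|$ and $|w|\le\|S^{-1}\|$.

Now take $V=E_{\le j}$ and $\zeta_n=\zeta(S_n^{-1}G_j(n))$. The subspace $G_j(-T_-)$ is uniformly distributed and independent of $y$. Its smallest angle with $S_{-T_-}E_{>j}$ is almost surely positive, with a law depending only on the dimensions. Thus, outside a further event of probability at most $q$, (18) gives $\zeta_{-T_-}\lesssim e^{2\eta T_-}\le\varepsilon^{-1/50}$ for every $j<m$.

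By (17), Lemma 3 applies at every step, and
$$\zeta_n\lesssim e^{2\eta T_-}e^{-(g-\eta)(n+T_-)}+\sum_{k=-T_-}^{n-1}e^{-(g-\eta)(n-1-k)}\omega_k.\tag{19}$$
At $n=0$, the first term is at most $e^{-(g-3\eta)c_1\ell}\le\varepsilon$. By (9), the sum is
$$O\Big(\varepsilon\sum_{k\ge1}e^{-(g-\gamma-7\eta)k}\Big)=O(\varepsilon).$$
The growing errors of the coarse steps are thus outweighed by the contraction that follows them. At $n=T_+$, (19) gives $\zeta_{T_+}\lesssim\varepsilon^{1/2}$. Since $\Delta[W,V]\le\zeta(W)$ when the dimensions agree, (2) yields
$$\Delta[G_j(0),\Gamma_j^-(y)]\lesssim\varepsilon,\qquad \Delta[G_j(T_+),\Gamma_j^-(y_{T_+})]=o(1).\tag{20}$$
The case $j=m$ is trivial, so this proves the first half of (7).

### D. Backward transient phase

Since $C_1=G_1$, let $i\ge2$. Take $V=E_{\ge i}$ and $\zeta_n'=\zeta(S_n^{-1}C_i(n))$.

Choose a constant $K_1$ such that $\operatorname{cond}Y\le K_1$ with probability at least $1-q$. As $YE_{<i}=E_{<i}$, every unit vector of $C_i(T_+)$ is then at distance at least $1/K_1$ from $G_{i-1}(T_+)$. By (20), its distance from $S_{T_+}E_{<i}$ is at least $1/(2K_1)$. Equation (18) gives $\zeta'_{T_+}\lesssim e^{2\eta T_+}$.

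By (E3) and (17), each $w'\in S_n^{-1}C_i(n)$ can be written as
$$w'=\hat\Lambda_n^{-1}w+O(\omega_n|w'|),\qquad w\in S_{n+1}^{-1}C_i(n+1).$$
It follows that $|w'|\lesssim|w|$, and hence $w'=\Lambda^{-1}w+O(\omega_n|w|)$. Iterating Lemma 3 backward gives
$$\zeta_0'\lesssim e^{-(g-3\eta)T_+}+\sum_{k=0}^{T_+-1}e^{-(g-\eta)k}\omega_k\lesssim\varepsilon.$$

A unit vector of $S_0^{-1}C_i(0)$ therefore has an $O(\varepsilon)$ component in $E_{<i}$. Its component in $E_{>i}$ is also $O(\varepsilon)$, by $C_i(0)\subset G_i(0)$ and Sect. III C. As $\dim C_i(0)=d_i$, we obtain $\Delta[S_0^{-1}C_i(0),E_i]\lesssim\varepsilon$. Equation (2) gives the second half of (7).

The excluded events have total probability at most $6q$. Replacing $q$ by $q/6$ completes the proof of Theorem 1. ∎

### E. Comparison with stopping rules at constant step

Consider the GC algorithm in exact arithmetic with $\nu$ steps in every time unit, and count time from the start of the forward transient. Along orbits in $U$, we have $\operatorname{cond}\hat M_n\le\kappa$ for a constant $\kappa>1$ independent of large $\nu$.

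**Proposition 1.** *Let $V_n$ be any subspaces of dimension $d_1$ such that the initial frame is independent of these subspaces and the orbit. For fixed $K$ and $0<c_3<1/\ln\kappa$,*
$$\Pr\big(\Delta[G_1(n),V_n]\le K\varepsilon\ \text{ for some }0\le n\le c_3\ell\big)\longrightarrow0\qquad(\nu\to\infty).$$

*Proof.* By (2), the inequality at time $n$ forces $G_1(0)$ to lie within $K\varepsilon\kappa^n$ of $(\hat M_{n-1}\cdots\hat M_0)^{-1}V_n$. The first initial vector must then lie within that distance of a hyperplane containing this subspace. This vector is uniform on the sphere, so the probability is $O(\varepsilon\kappa^n)$. Summing over $n$ gives $O(\varepsilon^{1-c_3\ln\kappa})$. ∎

Taking $V_n$ to be the desired subspace shows that, with probability tending to one, no stopping rule reaches accuracy $K\varepsilon$ in fewer than $c_3p\,\nu\ln\nu$ steps. Taking $V_n$ from a second run, or from a precomputed one, shows that neither the indirect nor the direct test of [5] can reach this threshold sooner.

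The graded transients are therefore cheaper by a factor of order at least $\ln\nu$. When $L\ge1$, their cost is within a constant factor of the cost of integrating over $[0,L]$. No further saving in the transients can then improve the order of the total cost.

### F. Choosing the transient length

Theorem 1 needs only a lower bound on the gaps, which can come from a cheap pilot run. In this subsection we keep the multiplicities fixed but drop the uniform bound (1). Let $g(z)>0$ be the smallest gap at the initial point $z$.

Starting from $z$ with an independent random frame, run the standard QR method for LEs [13] in exact arithmetic. Use $t_0=\lceil\sqrt\ell\,\rceil$ time units and $\lceil\nu^{2/3}\rceil$ steps per unit. Let $\hat g$ be the smallest difference of consecutive finite-time LEs across a block boundary, or $1/\ell$ if that is larger.

**Corollary 1.** *Take $a_r=(1+r)^{-2}$, $T=\lceil2/\hat g\rceil\lceil\ell\rceil$ and $0\le n_*\le L\le c_2\ell$. For every $q>0$ there is a $K$ such that, for large $\nu$ and with probability at least $1-q$, (7) holds at a point $y$ with $|x_{n_*}-y|\le K\varepsilon$. The orbit of $y$ stays within $\varepsilon^{3/5}$ of the numerical orbit. The pilot run and both transients together cost at most $(\pi^2/3+o(1))\nu$ steps.*

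*Proof.* The cost follows from the sum in (8), since $T=O(\ell^2)$.

By Gronwall's inequality, the product of the pilot tangent maps differs from $Df^{t_0}(z)$ by at most $\varepsilon^{2/3}e^{O(t_0)}$. All singular values of $Df^{t_0}(z)$ are at least $e^{-O(t_0)}$. Since $t_0=o(\ell)$, the numerical and exact finite-time LEs differ by $o(1)$. The exact ones converge to the LEs for almost every point and frame [13]. Hence $\hat g\to g(z)$ in probability.

Put $g_k=(3/2)^k$ for $k\in\mathbb Z$, and partition $X$ into the invariant sets $X_k=\{g_k\le g(z)<g_{k+1}\}$. Finitely many of them cover all but measure $q/3$. For large $\nu$, we also have $3/4\le\hat g/g(z)\le5/4$ outside an event of probability $q/3$.

On each retained $X_k$, the integer $\lceil2/\hat g\rceil$ then takes finitely many values, all at least $16/(15g_k)>1/g_k$. Apply Theorem 1 to each retained set and each of these values, with failure probabilities summing to $q/3$. ∎

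### G. Computations over long time intervals

Suppose that $F_\nu$ is a volume-preserving diffeomorphism of $\mathbb R^N$, as it is for the symplectic splitting scheme used in [5]. Draw $x_0$ from $\mu$ and compute $x_n=F_\nu^n(x_0)$ for as long as desired.

Take $T$ as in Theorem 1 and $L=\lceil\ell\rceil$. For $k=0,1,\dots$, start a new GC computation at time $kL$, with output interval $[kL+T,(k+1)L+T]$. Use fresh initial vectors and the graded tangent maps $\hat M_n=DF_{\nu_n}(x_n)$.

**Theorem 2.** *For each $q\in(0,1)$, there are $K$ and $\nu_0$, independent of $k$, such that for $\nu\ge\nu_0$ and every output time $n_*$ of block $k$,*
$$\Pr\big(x_{kL}\in X\text{ and no }y\in X\text{ satisfies (6) and (7) on that block}\big)\le q.$$
*The tangent computation costs $(1+O(1/\ln\nu))\,\nu$ steps per unit of output time and requires working storage for $O(\ln\nu)$ matrices.*

*Proof.* Since $\nu_n\le\nu$, the maps $f_n=F_\nu$ satisfy (E1). Volume preservation implies that $x_{kL}$ has density at most $1/\operatorname{vol}X$, so its law restricted to $X$ is dominated by $\mu$. Theorem 1 gives the probability bound with the same constants for every $k$. By (8), each block costs at most $(L+2A+o(1))\nu$ steps, and it involves only $L+2T$ time units. ∎

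In a run of any length, the expected fraction of output times at which the block starts in $X$ but gives an inaccurate result is thus at most $q$. In particular, the error bound for the center subspace does not deteriorate with time. The condition $x_{kL}\in X$ is included because a numerical orbit may eventually leave a given chaotic region.

## IV. Summary and conclusions

At constant step, the transients of the GC algorithm need at least of order $\nu\ln\nu$ steps to reach the accuracy of the integrator, whichever stopping rule is used. Graded steps reduce this to $O(\nu)$. They retain the full order of the integrator relative to a typical shadowing orbit of the exact Hamiltonian flow, for Oseledets subspaces of any dimension. This leads to two recommendations.

**How to run the transient phases.** Choose $T$ as a generous multiple of $\ln(1/\varepsilon)/g$, using a coarse estimate of the smallest gap. Coarsen the steps away from the output interval according to (5).

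**How to compute CLVs over long intervals.** Orthonormalize within every degenerate block during backward evolution, and restart the tangent computation after intervals of order $\ln(1/\varepsilon)$.

The results are asymptotic. The constant $K$ is not explicit and depends on the profile and the confidence level, so the saving at a particular step size remains to be measured. They concern initial conditions typical for volume, and applying them to the systems of [5] presupposes chaotic regions of positive volume. Rounding errors are covered in the tangent computation, but not in the orbit itself. Finally, Sects. III C and III D do not use volume preservation, so an extension to dissipative flows would follow from a suitable replacement for Sect. III B.

## Appendix A: Proof of Lemma 1

Let $v$ satisfy $v_{n+1}=M_nv_n+b_n$ and (14). Put $u_n=S_n^{-1}v_n$ and $\tilde b_n=S_{n+1}^{-1}b_n$. Then
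$$u_{n+1}=\Lambda u_n+\tilde b_n,\qquad|\tilde b_n|\lesssim\beta e^{(\alpha+\eta)|n|}.$$
By (1), $\|\Lambda|_{E^s}\|\le e^{-g}$ and $\|\Lambda^{-1}|_{E^u}\|\le e^{-g}$, while $\Lambda$ is the identity on $E^c$. A particular solution is
$$\bar u_n^s=\sum_{k=-T_-}^{n-1}\Lambda^{n-1-k}\tilde b_k^s,\qquad
\bar u_n^u=-\sum_{k=n}^{T_+-1}\Lambda^{n-1-k}\tilde b_k^u,$$
$$\bar u_n^c=\sum_{k=0}^{n-1}\tilde b_k^c\quad(n\ge0),\qquad \bar u_n^c=-\sum_{k=n}^{-1}\tilde b_k^c\quad(n<0).$$
Since $0<\alpha+\eta<g$ and $|k|\le|n|+|k-n|$, summing geometric series gives
$$|\bar u_n|\lesssim\beta e^{(\alpha+\eta)|n|}.$$

With $\xi^s=u^s_{-T_-}$, $\xi^c=u_0^c$ and $\xi^u=u^u_{T_+}$, we have
$$u_n=\bar u_n+\Lambda^{n+T_-}\xi^s+\xi^c+\Lambda^{n-T_+}\xi^u.\tag{A1}$$
The condition $P_sS_{-T_-}u_{-T_-}=0$, together with (12), implies
$$|\xi^s|\le K_0^2\operatorname{cond}(S_{-T_-})\,\big|u^c_{-T_-}+u^u_{-T_-}\big|.$$
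Treating the other two boundary conditions in the same way and using (11), we find
$$\begin{aligned}
|\xi^s|&\lesssim e^{2\eta T_-}\big(\beta e^{(\alpha+\eta)T_-}+|\xi^c|+e^{-gT_+}|\xi^u|\big),\\
|\xi^u|&\lesssim e^{2\eta T_+}\big(\beta e^{(\alpha+\eta)T_+}+|\xi^c|+e^{-gT_-}|\xi^s|\big),\\
|\xi^c|&\lesssim\beta+e^{-gT_-}|\xi^s|+e^{-gT_+}|\xi^u|.
\end{aligned}$$

Let $\theta=\alpha+3\eta$, so that $\theta\le g-\eta$, and put
$$\Xi=\max\big(|\xi^c|,\ e^{-\theta T_-}|\xi^s|,\ e^{-\theta T_+}|\xi^u|\big).$$
The three inequalities give $\Xi\lesssim\beta+e^{-\eta\min(T_-,T_+)}\Xi$. Hence $\Xi\lesssim\beta$ for large $\nu$.

Since $T_-\le(n+T_-)+|n|$ and $\theta<g$,
$$|\Lambda^{n+T_-}\xi^s|\le e^{-g(n+T_-)}e^{\theta T_-}\Xi\le e^{\theta|n|}\Xi.$$
The unstable term obeys the same bound. Thus (A1) gives $|u_n|\lesssim\beta e^{\theta|n|}$, and so $|v_n|\lesssim\beta e^{(\alpha+4\eta)|n|}$.

Taking $\beta=0$ shows that $\mathcal L$ is injective, and it is therefore invertible because it is square. Taking $\alpha=0$ and using (10) gives the bound on $\|\mathcal G\|$. ∎
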